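\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathcal X}
\newcommand{\Z}{\mathcal Z}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Ev}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\pf}[1]{\vspace{.2cm}\noindent{\bf #1}}

\begin{document}
\title[Singularities of the radial distribution]{Singularities in the radial
distribution of zeros of the derivative of characteristic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the limiting density of $s=N(1-|w|)$, where $w$ is a zero of the
derivative of the characteristic polynomial of a random $N\times N$ unitary
matrix. We prove that this density is infinitely differentiable, and that it
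fails to be real analytic exactly at $s=2,4,6,\dots$. Thus no formula
meromorphic along the positive axis can describe it. For a one-parameter
deformation of the derivative we show that, when the parameter is large, the
density has at least three modes and its mass concentrates at the first singular
point. On the Riemann and GUE hypotheses, the same singularities occur in the
horizontal distribution of the zeros of $\zeta'$.
\end{abstract}

\maketitle

\section{Introduction}

The zeros of $\zeta'$ just to the right of the critical line account for a loss
in Levinson's method. Their horizontal distribution is modelled by the radial
distribution of the zeros of $\Lambda_A'$, where $\Lambda_A(w)=\det(I-wA^*)$ and
$A$ is a Haar distributed matrix in $U(N)$. Conrey, Rubinstein and Snaith [CRS]
expressed the even moments of $|\Lambda_A'(1)|$ by determinants of Bessel
functions. They pointed out that complex moments would lead, by Jensen's
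formula, to the radial distribution. Their determinants are governed by a
Painlev\'e equation [FW], and one might hope for a formula of the same kind for
the distribution itself. We show that there is none.

It costs nothing to include a parameter $v>0$. Put
\begin{equation}
 P_{A,v}(w)=w\Lambda_A'(w)+\tfrac{v-1}{2}N\Lambda_A(w),
\end{equation}
so that $v=1$ corresponds to the derivative. The radial density $Q_v$ is defined
by requiring that
\begin{equation}\label{eq:defQ}
 \lim_{N\to\infty}\frac1N\int_{U(N)}\sum_{P_{A,v}(w)=0}g\big(N(1-|w|)\big)\,dA
 =\int_0^\infty g(s)Q_v(s)\,ds
\end{equation}
for all $g\in C_c(0,\infty)$. We write $Q=Q_1$.

\begin{theorem}
For every $v>0$ there is a function $Q_v\in C^\infty(0,\infty)$ satisfying
\eqref{eq:defQ}. It is real analytic at $s_0>0$ if and only if $vs_0/2$ is not
an integer. In particular, $Q$ fails to be analytic precisely at
$s=2,4,6,\dots$.
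\end{theorem}

So the radial distribution undergoes infinitely many transitions of infinite
order. Near an even integer $Q$ agrees with no meromorphic function. It also
satisfies no nontrivial linear differential equation with polynomial
coefficients, since a solution of such an equation has only finitely many
singular points.

Numerically, $Q$ has two bumps [DFFHMP]. The next theorem ties this phenomenon
to the first singular point $s=2/v$ when $v$ is large.

\begin{theorem}
Let $g\in C_c(0,\infty)$. As $v\to\infty$ we have
$\int g(vs/2)Q_v(s)\,ds\to g(1)$. If $g$ vanishes near $1$, then
\begin{equation}\label{eq:profile}
 v^3\int_0^\infty g(vs/2)Q_v(s)\,ds\to
 \frac{8}{3\pi}\int_0^2 g(u)\,|u-1|\sqrt{u(2-u)}\,du .
\end{equation}
Consequently $Q_v$ has at least three local maxima for all large $v$.
\end{theorem}

For the zeta function, the GUE hypothesis means the following. If $t$ is uniform
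in $[0,T]$ and $\gamma$ runs over the ordinates of the zeros, then
$\{(\gamma-t)\log T\}$ converges in law to the sine process.

\begin{theorem}
Assume the Riemann hypothesis and the GUE hypothesis, and let $a>0$. Among the
zeros $\beta'+i\gamma'$ of $\zeta'$ with $0<\gamma'\le T$, the proportion with
$\beta'\le \frac12+a/\log T$ tends to $m(a)=\int_0^aQ(s)\,ds$. Hence $m$ is
smooth on $(0,\infty)$ and fails to be analytic precisely at $a=2,4,6,\dots$.
\end{theorem}

Remarks:
\begin{enumerate}

\item Here is where the even integers come from. Suppose that $\Lambda_A'$ has a
zero at depth $s$, and let $x_j$ be the eigenangles measured from its argument
and multiplied by $N$. In the limit, $\sum 2s/(s^2+x_j^2)=1$. Each term is
stationary only at $x_j=0$ and $x_j=\infty$. If $n$ eigenvalues sit at $0$ and
the others at infinity, then $s=2n$. Such configurations are approached only
through very large gaps, which is why $Q$ is smooth. The difficulty is to show
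that their tiny contribution is not cancelled.

\item The study of $Q$ was begun by Mezzadri [Mez], who found its behaviour
$1/s^2$ at infinity. Due\~nez, Farmer, Froehlich, Hughes, Mezzadri and Phan
[DFFHMP] obtained the term $\frac4{3\pi}s^{1/2}$ at the origin from close pairs
of eigenvalues, and asked for the cause of the second bump. Theorem 2 also rests
on close pairs, and \eqref{eq:profile} is consistent with their term. Even
moments of $\Lambda_A'$ inside the circle are studied in [ACRS] and [SW], and
real moments on the circle in [AKW]. Sodin [Sod] treats the analogous problem
with imaginary $v$, where the zeros stay on the line. The function $m(a)$ was
introduced by Soundararajan [Sou].

\item The existence of the limit \eqref{eq:defQ} and the passage to $\zeta'$
follow easily from the convergence theorems of [CNN] and [Sod]. What is new is
the determination of the singular set, and Theorem 2.

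\item We do not prove that $Q_v$ has more than one mode at $v=1$, so the
question in [DFFHMP] is not settled. The profile in \eqref{eq:profile} has its
first maximum at $s=(2-\sqrt2)/v$. This suggests that the two observed bumps are
what remains, at $v=1$, of this maximum and of the peak at $2/v$. Nor do we
prove any new case of the moment conjecture of [CRS].

\item Estimating characteristic functions of linear statistics by a change of
variables is an idea of Johansson [Joh]; see also [JL]. Testing analyticity by a
Fourier transform with a Gaussian window is the method of Bros and Iagolnitzer;
see [Sjo].

\end{enumerate}

\section{Notation}

Let $\X$ be the sine process of density $1/2\pi$, that is, the determinantal
process with kernel $\sin(\frac{x-y}2)/\pi(x-y)$. Sums and products over $\X$
are limits over $|x|\le M$ as $M\to\infty$. Put
\begin{equation}
 F(z)=\sum_{x\in\X}\frac{2}{z+ix}.
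\end{equation}
This function is meromorphic. It has positive real part for $\Re z>0$ and is
purely imaginary for $\Re z=0$. Replacing $z$ by $z+iy$ amounts to replacing
$\X$ by $\X+y$, which has the same law.

If $A$ has eigenvalues $e^{i\theta_j}$, let $F_N$ be the same sum over the
points $N\theta_j+2\pi Nl$, $l\in\mathbb Z$. Then
$F_N(z)=N^{-1}\sum_j\coth\big((z+iN\theta_j)/2N\big)$, and
\begin{equation}
 P_{A,v}(e^{-z/N})=\tfrac N2\Lambda_A(e^{-z/N})\big(v-F_N(z)\big).
\end{equation}

For $s>0$ we write $F(s)-v=Y_1+iY_2$ and $Y=(Y_1,Y_2)$. Thus
$Y_1=\sum f(s,x)-v$ and $Y_2=\sum k(s,x)$, where
\begin{equation}
 f(s,x)=\frac{2s}{s^2+x^2},\qquad k(s,x)=\frac{-2x}{s^2+x^2}.
\end{equation}
We also put $W=|F'(s)|^2=(\partial_sY_1)^2+(\partial_sY_2)^2$. When $s$ or
finitely many of the points are complex, $Y$ and $W$ denote the holomorphic
extensions of these expressions. The Vandermonde determinant is written
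$\Delta$. The letters $c,C$ denote positive constants, which may depend on $v$
and on a compact range of $s$.

We use the following known results.

(I) As $N\to\infty$, $F_N\to F$ in law, locally uniformly in $\Re z>0$. As
$s\to\infty$, $s(F(s)-1)$ converges in law to a nondegenerate complex Gaussian.
Both statements are in [CNN]; the first is the logarithmic derivative of their
limit theorem for the characteristic polynomial.

(II) Let $I$ be a compact interval centred at $0$. Almost surely
$\X\setminus I$ determines the number of points in $I$ [Gho]. Given
$\X\setminus I$, these points have joint density proportional to
\begin{equation}\label{eq:dlr}
 \Delta(x)^2\prod_j\varrho(x_j),\qquad
 \varrho(x)=\prod_{y\in\X\setminus I}(1-x/y)^2 .
\end{equation}
This is due to Bufetov [Buf]; see also [KM, section 1.1].

(III) For a smooth real function $h$ on the circle,
\[
 \int_{U(N)}e^{\sum h(\theta_j)}dA\le
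 \exp\Big(N\hat h(0)+\sum_{l\ge1}l|\hat h(l)|^2\Big);
\]
see [Joh] or [JL]. By rescaling and Fatou's lemma, for real
$h\in C_c^\infty(\mathbb R)$,
\begin{equation}\label{eq:subg}
 \E\exp\Big(\sum_{x\in\X}h(x)-\frac1{2\pi}\int h\Big)
 \le\exp\Big(C\int|\xi||\hat h(\xi)|^2d\xi\Big).
\end{equation}
By symmetric truncation this extends to multiples of dilates of $1/(1+x^2)$ and
$x/(1+x^2)$. The right side is invariant under dilation.

For $R\ge2$, let $\A_R$ be the event
\[
 \#(\X\cap[-4R,4R])\le KR,\qquad \sum_{|x|>4R}\frac1{x^2}\le\frac KR,\qquad
 \Big|\sum_{|x|>4R}\frac1x\Big|\le K.
\]
Let $\B_R$ be the event that each of the intervals $\pm[5R/4,7R/4]$ contains at
least $R/K$ points. Here $K$ is the absolute constant of Lemma 2.

\section{Lemmas}

We write $Q_v$ as the value of a density for $F(s)$, and study that density by
moving the points of $\X$ into the complex plane. A displacement of size $tR$ on
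the scale $R$ costs only $e^{Ct^2R^2}$, while the gain is linear in $t$. This
proves analyticity except for the configurations described in Remark 1.

\begin{lemma}
For $S>0$ and $\Re u>0$, the equation $F(z)=u$ has at most
$C_S(1+\#(\X\cap[-2,2]))$ solutions with $0<\Re z\le S$ and $0\le\Im z\le1$,
where $C_S$ depends only on $S$. If $\psi\in C_c(0,1)$ is non-negative with
integral $1$, then the limit in \eqref{eq:defQ} exists and equals
\begin{equation}\label{eq:mu}
 \mu_v(g)=2\pi\,\E\sum_{F(z)=v}g(\Re z)\psi(\Im z).
\end{equation}
This expression is continuous in $v$ throughout $\Re v>0$.
\end{lemma}

\pf{Proof.}
The function $\varphi=(F-u)/(F+\bar u)$ is bounded by $1$ for $\Re z>0$. On the
imaginary axis it is holomorphic and has modulus $1$. Dividing out Blaschke
factors gives
\[
 -\frac d{dy}\arg\varphi(iy)\ge\sum_{F(z)=u}\frac{2\Re z}{|iy-z|^2}.
\]
Now $\varphi(iy)=1$ exactly when $-y\in\X$. So the integral of the left side
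over $[-2,2]$ is at most $2\pi(1+\#(\X\cap[-2,2]))$, which gives the bound.

The same bound holds for $F_N$, and the point counts have all moments bounded
uniformly in $N$. Hence \eqref{eq:mu} follows from rotation invariance, (I) and
Hurwitz's theorem. Continuity follows from Hurwitz's theorem and dominated
convergence.

\begin{lemma}
There are absolute constants $K,c$ such that, with probability $1-O(e^{-cR^2})$,
every translate $\X+y$ with $|y|\le1$ belongs to $\A_R\cap\B_R$.
\end{lemma}

\pf{Proof.}
Let $h_1(x)=1/(1+x^2)$ and $h_2(x)=x/(1+x^2)$. Let $h_3$ be a smooth bump
supported in $[1.3,1.7]$. By \eqref{eq:subg}, outside an event of probability
$O(e^{-cR^2})$,
\[
 \sum h_1(x/R)\le R,\qquad \Big|\sum h_2(x/R)\Big|\le R,\qquad
 \sum h_3(\pm x/R)\gg R.
\]
These imply the assertion, because $x^{-1}\one_{|x|>4}-h_2(x)$ and $h_2'(x)$ are
both $O(h_1(x))$.

\vspace{.2cm}
In Lemmas 3 and 4, $\Ev$ denotes an event determined by the number of points in
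$[-a,a]$, where $0\le a\le\frac12$.

\begin{lemma}
Let $V$ be real and piecewise linear, with $|V'|\le2$, $V(\pm a)=0$, and support
in $[-2R,2R]$. Put $\X^t=\{x+itV(x):x\in\X\}$ for $0<t<1$. Let $\Phi$ be
holomorphic in each point of $\X\cap[-4R,4R]$ on the region swept out by this
deformation. Then
\[
 \big|\E\,\one_{\A_R\cap\Ev}\Phi(\X)\big|\le
 e^{Ct^2R^2}\,\E\,\one_{\A_R\cap\Ev}|\Phi(\X^t)|
\]
with an absolute constant $C$.
\end{lemma}

\pf{Proof.}
Use \eqref{eq:dlr} with $I=[-4R,4R]$. Break each integral at $\pm a$ and apply
Cauchy's theorem in each variable. The modulus of each differential is
multiplied by at most $e^{2t^2}$, and that of each $(x_i-x_j)^2$ by at most
$e^{4t^2}$. The modulus of $\varrho(x)$ is multiplied by
\[
 \prod_{|y|>4R}\Big(1+\frac{t^2V(x)^2}{(x-y)^2}\Big)\le e^{Ct^2R}.
\]
The lemma follows since there are at most $KR$ variables.

\begin{lemma}
There is a smooth function $p_\Ev(s,u)$ on $(0,\infty)\times\mathbb C$, bounded
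in $u$, such that
\[
 \E\,\one_\Ev W\,h(F(s))=\int h(u)p_\Ev(s,u)\,d^2u
\]
for bounded continuous $h$. When $\Ev$ is the whole space, \eqref{eq:defQ} holds
with $Q_v(s)=2\pi p_\Ev(s,v)$.
\end{lemma}

\pf{Proof.}
It suffices to show that $\E\,\one_\Ev We^{i\xi\cdot Y}$ and its $s$-derivatives
decay faster than any power of $|\xi|$, locally uniformly in $s$. They have the
form $\E\,\one_\Ev\Pi e^{i\xi\cdot Y}$, where $\Pi$ is a polynomial in $\xi$ and
in the $\partial_s^jY$ with $j\ge1$. Each $\partial_s^jY$ is
$O(\sum(1+x^2)^{-1})$, and this sum has all moments.

Put $R=|\xi|^{1/4}$, $b=\xi_1f+\xi_2k$ and $\Gamma=|\xi_1|/R+|\xi_2|\ge R^3$.
For large $|x|$ we have $\partial_xf\sim-4s/x^3$ and $\partial_xk\sim2/x^2$. So
on one of the intervals $\pm(R,2R)$ the two terms of $\partial_xb$ do not have
opposite signs, and there $|\partial_xb|\gg\Gamma/R^2$. Also
$\partial_x^2b\ll\Gamma/R^3$ within distance $R/2$ of that interval. Let $|V|$
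be the distance to its complement, and give $V$ the sign of $\partial_xb$. For
small $t$,
\[
 \Im b(x+itV(x))\ge ct|V(x)|\Gamma/R^2 .
\]
After deformation, therefore, $|e^{i\xi\cdot Y}|$ is at most $1$, and on $\B_R$
it is at most $e^{-ct\Gamma}$. By Lemmas 2 and 3 and Cauchy's inequality, our
expectation is
\[
 \ll|\xi|^{O(1)}e^{Ct^2R^2}\big(e^{-ctR^3}+e^{-cR^2}\big).
\]
A small fixed $t$ gives the required decay.

By the area formula,
\begin{multline}\label{eq:area}
 \iint g(s)\psi(y)h(F(s+iy))|F'(s+iy)|^2\,ds\,dy\\
 =\int h(u)\sum_{F(z)=u}g(\Re z)\psi(\Im z)\,d^2u .
\end{multline}
Take expectations, use stationarity, and let $h$ tend to the point mass at $v$.
Lemma 1 gives the last assertion.

\begin{lemma}
For $Y,\xi\in\mathbb R^2$ let
$\mathcal K(Y,\xi)=(1+i\xi\cdot Y/|\xi|)\exp(i\xi\cdot Y-|\xi|\,Y\cdot Y)$.
If $p$ is bounded, continuous and integrable, then
\[
 p(0)=\lim_{\epsilon\to0^+}\frac1{4\pi^2}\int e^{-\epsilon|\xi|}
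 \int\mathcal K(Y,\xi)p(Y)\,d^2Y\,d^2\xi .
\]
\end{lemma}

\pf{Proof.}
Put $r=|Y|$ and $b=\epsilon+r^2$. In polar coordinates the integral over $\xi$
is
\[
 \frac1{4\pi^2}\int_0^{2\pi}\frac{1+ir\cos\theta}{(b-ir\cos\theta)^2}\,d\theta
 =\frac{\epsilon}{2\pi(b^2+r^2)^{3/2}}.
\]
The substitution $Y=\epsilon y$ shows that this is an approximate identity.

\vspace{.2cm}
Given $n\ge1$, let $\Ev_a$ be the event that $[-a,a]$ contains exactly $n$
points, and put $Q_{v,a}(s)=2\pi p_{\Ev_a}(s,v)$.

\begin{lemma}
{\rm(a)} If $vs_0/2$ is not an integer, then $Q_v$ is analytic at $s_0$.

{\rm(b)} Let $s_0=2n/v$, and let $\delta>0$ be small enough. Then the functions
$Q_v-Q_{v,a}$ with $\delta/4\le a\le\delta$ extend to uniformly bounded
holomorphic functions on a common disc about $s_0$.
\end{lemma}

\pf{Proof.}
In case (a), put $a=0$ and let $\Ev$ be the whole space. In case (b), let $\Ev$
be the complement of $\Ev_a$, and take $\delta\le\frac12$ so small that
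$(n+1)f(s_0,\delta)>v$. We shall find $t>0$ such that
\begin{equation}\label{eq:fbi}
 \E\,\one_\Ev W\mathcal K(Y,\xi)\ll e^{-c|\xi|}
 \qquad(s\in\mathbb C,\ |s-s_0|\le t^2).
\end{equation}
The left side is holomorphic in $s$, so Lemma 5 then completes the proof.

Put $R=|\xi|^{1/2}$ and $\omega=\xi/|\xi|$. Let $Y^0$ be the value of $Y$ at
$s_0$ for the real configuration, and note that
$\sum(1+x^2)^{-1}\ll1+|Y^0|$. For complex $Y$,
\[
 |\mathcal K(Y,\xi)|\le(1+|Y|)e^{|\xi|\Theta},\qquad
 \Theta=-\omega\cdot\Im Y-|\Re Y|^2+|\Im Y|^2 .
\]
In each case below we shall have $W\ll(1+|Y^0|)^2$ and
\begin{equation}\label{eq:small}
 Y-Y^0\ll t(1+|Y^0|).
\end{equation}
For small $t$ this gives
$\Theta\le-\omega\cdot\Im Y-\frac12|Y^0|^2+Ct^2$.

Without any deformation, $Y-Y^0\ll t^2(1+|Y^0|)$, and so
$\Theta\le Ct^2-\frac14|Y^0|^2$. This justifies the holomorphy in $s$ and deals
with bounded $\xi$. By Lemma 2 it also deals with the complement of $\A_R$, if
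$t$ is small. From now on $R$ is large and we work on $\A_R\cap\Ev$.

Let $V$ be the odd function with
\[
 V(x)=\min\big(x,\ 2|x-a|,\ (2R-x)_+\big)\qquad(x\ge0),
\]
and put $D=\sum|V(x)\partial_xf(s_0,x)|$. We claim that there is $\eta_0>0$,
independent of $R$ and $a$, such that
\begin{equation}\label{eq:claim}
 \max(D,|Y^0|)\ge\eta_0 .
\end{equation}
Suppose that both are small. The points with $1<|x|\le R$ contribute $O(D)$ to
$\sum f(s_0,x)$, and those with $|x|>R$ contribute $O(1/R)$. There are boundedly
many points in $[-1,1]$, and each is within $O(\sqrt D)$ of $0$ or of $\pm a$.
If $j$ are near $0$ and $l$ are near $\pm a$, then
\[
 v=2j/s_0+lf(s_0,a)+O\big(\sqrt D+|Y^0|+1/R\big).
\]
In case (a) this is impossible. In case (b) our choice of $\delta$ gives
$j+l\le n$. Since $f(s_0,a)\le f(s_0,\delta/4)<2/s_0$, we must have $j=n$ and
$l=0$. Then $\Ev_a$ holds, which was excluded. This proves \eqref{eq:claim}.

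Suppose first that $|\omega_2|\le\eta$, where $\eta$ is small. Deform by
$\pm V$, with the sign making $\pm\omega_1V\partial_xf\ge0$. Since
$|V(x)|\le|x|$,
\[
 Y_1=Y_1^0+it\operatorname{sgn}(\omega_1)D+O\big(t^2(1+|Y^0|)\big),
\]
and $D\ll1+|Y^0|$. The points with $1<|x|\le R$ are multiplied by
$\lambda=1\pm it$, and
\[
 k(s,\lambda x)=\lambda^{-1}k(s_0,x)+O\big(t/(1+x^2)\big).
\]
On $\A_R$ the sum of $k(s_0,x)$ over these points is $O(1+|Y^0|)$. Each point
with $R<|x|\le2R$ changes $Y_2$ by $O(t/R)$, and each point with $|x|\le1$
changes it by $O(t)$. So \eqref{eq:small} holds, and
\[
 \Theta\le-\tfrac12tD+C(t\eta+t^2)-\tfrac14|Y^0|^2 .
\]
Fix $\eta$ small in terms of $\eta_0$. By \eqref{eq:claim}, for all small $t$
we get $\Theta\le-\frac14t\eta_0-\frac18|Y^0|^2$.

Now suppose that $|\omega_2|>\eta$. Deform instead by
$V_1(x)=\operatorname{sgn}(\omega_2)\min(x-R,2R-x)_+$. The sum
$D_1=\sum|V_1(x)|\partial_xk(s_0,x)$ is non-negative and bounded, and
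$D_1\gg1$ on $\B_R$. The deformation changes $Y_1$ by $O(t/R)$ and $Y_2$ by
$it\operatorname{sgn}(\omega_2)D_1+O(t^2)$. Hence, for $R\ge1/t$,
\[
 \Theta\le-t\eta D_1+Ct^2-\tfrac14|Y^0|^2 .
\]

In both cases Lemma 3 costs $e^{Ct^2|\xi|}$. The complement of $\B_R$ has
probability $O(e^{-c|\xi|})$, with $c$ independent of $t$. So \eqref{eq:fbi}
holds for a sufficiently small fixed $t$.

\vspace{.2cm}
The last lemma shows that the exceptional configurations are not too rare.

\begin{lemma}
Fix $n$ and $s_0$. Let $L$ be large and $L\le R\le L^2$. With probability at
least $\exp(-CL^2\log L)$ there are exactly $n$ points in $[-R^{-2},R^{-2}]$,
and the remaining points satisfy
\[
 |x|\ge L/2,\qquad\sum f(s_0,x)\ll1/L,\qquad\Big|\sum k(s_0,x)\Big|\le R^{-2}.
\]
\end{lemma}

\pf{Proof.}
Let $I=[-4L,4L]$. The variance of $\sum h(x)$ is at most $\int h^2$. So, with
probability at least $\frac12$, the number $M$ of points in $I$ lies in
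$[L,2L]$, and the points outside $I$ satisfy $\sum y^{-2}\ll1/L$ and
$|\sum y^{-1}|\le L^{-1/3}$. Fix such an exterior configuration. Then
$\varrho\le e^{CL}$ on $I$, and $\varrho\ge e^{-CL}$ on $[-3L,3L]$. The
normalizing constant of \eqref{eq:dlr} is therefore at most
$\exp(CL^2\log L)$.

Place $M-n$ points in $\pm[L,2L]$ at mutual distances at least $\frac12$,
symmetrically apart from at most one point. Translate them all by $u$. At
$u=\pm L/2$ their contribution to $\sum k$ has sign $\pm$ and is $\gg1$ in size,
while the exterior contributes $o(1)$. So the total vanishes for some
$|u|\le L/2$. It remains at most $R^{-2}$ in size if each of these points moves
by at most $R^{-2}$.

Let the other $n$ points range over subintervals of $[-R^{-2},R^{-2}]$ whose
lengths and separations are $\gg R^{-2}$. We obtain a box of volume at least
$e^{-CL\log L}$ on which \eqref{eq:dlr} is at least $e^{-CL^2}$.

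\section{Proofs}

\pf{Proof of Theorem 1.}
By Lemmas 4 and 6, it remains to show that $Q_v$ is not analytic at $s_0=2n/v$.
Suppose that it is. We shall construct a holomorphic function $H$ which is very
small on a real segment, but whose value at $i$ is an integral without
cancellation.

Let $\delta$ be small. By Lemma 6(b) there is $\epsilon\le\delta^2$ such that
the functions $Q_{v,a}$, $\delta/4\le a\le\delta$, are holomorphic and uniformly
bounded for $|s-s_0|\le\epsilon$. Let $\tau\to\infty$, and put
\[
 R=\tau^{2/5},\qquad L=\tau^{1/4}.
\]
Any dependence of constants on $\delta$ will be indicated.

\vspace{.2cm}\noindent{\it Step 1. Coordinates.}
Write a configuration in $\Ev_\delta\cap\A_R$ as $(x,\Z)$. Here
$x=(x_1,\dots,x_n)$ lists the points in $[-\delta,\delta]$, and $\Z$ consists of
the others. Let $F_\Z$ be the part of $F$ that comes from $\Z$.

Let $T_t$ be the flow of $U(z)=(z-R)(2R-z)/R$ on $J=(R,2R)$, extended by the
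identity outside $J$. Explicitly,
\[
 T_t(R+Rq)=R+\frac{Re^tq}{1-q+e^tq}\qquad(0<q<1).
\]
For complex $|t|\le\frac14$ we have
$|T_tz-z|\le\frac12\operatorname{dist}(z,\partial J)$. The real flow preserves
$\Ev_\delta\cap\A_R$. It increases $\Im F_\Z(s_0)$ at the rate
\[
 D(\Z)=\sum_{z\in\Z\cap J}U(z)\partial_xk(s_0,z)\ll1,
\]
and it changes $\Re F_\Z(s_0)$ at a rate $O(1/R)$. Also
$D(T_t\Z)=D(\Z)(1+O(t))$ for small $t$. On $\B_R$ we have $D(\Z)\ge2c_0$ for a
constant $c_0>0$.

Call $\Z$ a {\it base point} if
\[
 \Im F_\Z(s_0)=0,\qquad\Re F_\Z(s_0)\le\delta,\qquad D(\Z)\ge c_0 .
\]
An orbit contains at most one base point, and a base point has no elements in
$[-1,1]$. Let $\mathcal G$ be the set of configurations $(x,T_t\Z)$ with $\Z$ a
base point and $t$ real.

In the coordinates $\log(q/(1-q))$ the flow is a translation. So by (II), with
$I=[-4R,4R]$, the law of $\X$ restricted to $\mathcal G$ has the form
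\begin{equation}\label{eq:disint}
 \Delta(x)^2\,m(x,t;\Z)\,dx\,dt\,d\nu(\Z),
\end{equation}
where $\nu$ is a measure on the base points. To obtain $m$, evaluate
\eqref{eq:dlr} at $(x,T_t\Z)$, omit the factor $\Delta(x)^2$, multiply by
$\prod_{z\in\Z\cap J}U(T_tz)$, and normalize so that $m(0,0;\Z)=1$.

For complex $|x_j|\le\frac12$ and $|t|\le\frac14$, each normalized difference of
points, and each normalized factor $U$, has a bounded holomorphic logarithm.
There are $O(R^2)$ of these. Each of the $O(R)$ factors $\varrho$ has logarithm
$O(R)$, by $\A_R$. Hence $\log m$ is holomorphic and
\begin{equation}\label{eq:logm}
 \log m\ll R^2 .
\end{equation}
In particular $\nu$ has total mass $O_\delta(e^{CR^2})$.

\vspace{.2cm}\noindent{\it Step 2. Solving $F(s)=v$.}
Fix a base point. Then $Y$ is a bounded holomorphic function of $(s,x,t)$ on a
fixed polydisc about $(s_0,0,0)$. At the centre, $Y=(\Re F_\Z(s_0),0)$ and
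\[
 \frac{\partial Y}{\partial(s,t)}=
 \begin{pmatrix}-2n/s_0^2+O(\delta)&O(1/R)\\ O(\delta)&D(\Z)\end{pmatrix}.
\]
By the implicit function theorem, $Y=0$ has a unique solution $s=\sigma(x)$,
$t=t(x)$ near $(s_0,0)$. It is holomorphic and symmetric for $x$ in a polydisc
independent of $\delta$, $R$ and $\Z$, and it is real for real $x$. Put
$d=\sigma(0)-s_0$. Since $f>0$ we have $2n/\sigma(0)<v$. Thus
\begin{equation}\label{eq:d}
 d>0,\qquad d+|t(0)|\ll\Re F_\Z(s_0).
\end{equation}

Let $\sigma^0(x)$ be the solution of $Y_1(s,x,0)=0$. Since
$\partial_tY_1\ll1/R$,
\begin{equation}\label{eq:sigma}
 \sigma=\sigma^0+O(1/R),\qquad
 \sigma^0(x)=\sigma^0(0)-\kappa\sum x_j^2+O(|x|^4),
\end{equation}
where $\kappa=1/(ns_0)+O(\delta)$. For real $x$ define $\ell$ by
\[
 e^{\ell(x)}=\frac{mW}{|\det\partial Y/\partial(s,t)|}
 \quad\text{at }(\sigma(x),x,t(x)).
\]
By \eqref{eq:logm}, $\ell$ extends to a symmetric holomorphic function which is
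$O(R^2)$ on a fixed polydisc. On the box $|x_j|\le R^{-2}$,
$|t-t(0)|\le R^{-2}$ we have $m\asymp e^{\ell(0)}$. Since \eqref{eq:disint} has
mass at most $1$, it follows that
\begin{equation}\label{eq:upper}
 \int e^{\ell(0)}d\nu\ll R^{2n^2+2}.
\end{equation}

For a bound in the other direction, intersect the event of Lemma 7 with
$\A_R\cap\B_R$. The probability is still at least $\exp(-C\tau^{1/2}\log\tau)$.
Each such configuration lies in $\mathcal G$, with $x,t\ll R^{-2}$ and
$\Re F_\Z(s_0)\ll1/L$. There $m\asymp1$, so these base points have $\nu$-measure
$\gg\exp(-C\tau^{1/2}\log\tau)$. By \eqref{eq:d} and \eqref{eq:logm} they
satisfy $d\ll1/L$ and $\ell(0)\ll R^2/L=\tau^{11/20}$. Hence
\begin{equation}\label{eq:lower}
 \int e^{\ell(0)-\tau d-\tau d^2}d\nu\ge\exp(-C\tau^{3/4}).
\end{equation}

\vspace{.2cm}\noindent{\it Step 3. A formula for $Q_{v,a}$.}
Let $g$ be continuous, bounded by $1$, and supported in $|s-s_0|\le\epsilon$.
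We claim that for $\delta/4\le a\le\delta$,
\begin{equation}\label{eq:KR}
 \int gQ_{v,a}=2\pi\int\!\!\int_{[-a,a]^n}g(\sigma(x))\Delta(x)^2e^{\ell(x)}
 dx\,d\nu+O(e^{-cR^2}).
\end{equation}
By Lemma 4, the left side is the limit of
\[
 2\pi\,\E\,\one_{\Ev_a}\int g(s)\,W\,h(F(s))\,ds
\]
as the probability density $h$ concentrates at $v$. We may assume that $h$ is
supported in $|u-v|\le\epsilon$.

A contributing configuration has no further point in $[-\delta,\delta]$, since
$n+1$ points there would make $\Re F(s)$ too large. Its other points contribute
$O(\delta^2)$ to $\Re F(s_0)$ and $O(\delta)$ to $\Im F(s_0)$. If it lies in
$\A_R\cap\B_R$, then flowing for a time $O(\delta)$ brings these points to a
base point, so the configuration lies in $\mathcal G$.

The configurations outside $\A_R\cap\B_R$ contribute $O(e^{-cR^2})$, uniformly
in $h$. To see this, average over translations by $y\in[0,1]$, apply
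\eqref{eq:area}, and use Lemmas 1 and 2 with Cauchy's inequality.

On $\mathcal G$ we use \eqref{eq:disint}. Since $Y_2$ increases with $t$, only
$t\ll\delta$ contributes. Change variables from $(s,t)$ to $Y$ and let $h$
concentrate. Dominated convergence gives \eqref{eq:KR}.

\vspace{.2cm}\noindent{\it Step 4. An upper bound for $H(i)$.}
On the half annulus
$\Omega=\{\lambda:\frac12\le|\lambda|\le2,\ \Im\lambda\ge0\}$ define
\[
 H(\lambda)=\int\!\!\int_{[-\delta/2,\delta/2]^n}
 \Delta(x)^2e^{\ell(x)+i\tau\lambda(\sigma(x)-s_0)-\tau(\sigma(x)-s_0)^2}
 \Big|_{x=y/\lambda}\frac{dy}{\lambda^n}\,d\nu .
\]
This function is holomorphic in a neighbourhood of $\Omega$.

For real $\lambda\in[\frac12,2]$ take $a=\delta/2\lambda$ and
\[
 g(s)=\chi(s)e^{i\tau\lambda(s-s_0)-\tau(s-s_0)^2}
\]
in \eqref{eq:KR}, where the cutoff $\chi$ equals $1$ for
$|s-s_0|\le\epsilon/2$. Since $Q_{v,a}$ is holomorphic, we may replace this
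segment by the other three sides of a rectangle of height $\epsilon/4$ above it.
This shows that the left side of \eqref{eq:KR} is
$O_\delta(e^{-c_\delta\tau})$. Removing $\chi$ from the right side costs
$O_\delta(e^{CR^2-\tau\epsilon^2/4})$. Therefore
\begin{equation}\label{eq:Hreal}
 H(\lambda)\ll_\delta e^{-cR^2}\qquad(\tfrac12\le\lambda\le2),
\end{equation}
with $c$ independent of $\delta$.

Now let $\lambda\in\Omega$. By \eqref{eq:sigma},
\[
 \lambda\big(\sigma^0(y/\lambda)-\sigma^0(0)\big)=-\kappa|y|^2/\lambda+O(|y|^4).
\]
The error is holomorphic in $\lambda$ and real for real $\lambda$, so its
imaginary part is $O(|y|^4\Im\lambda)$. Since $d>0$, we get
\[
 \Im\big(\lambda(\sigma(y/\lambda)-s_0)\big)\ge c|y|^2\Im\lambda-C/R .
\]
In the same way $\Im\sigma(y/\lambda)\ll|y|^2\Im\lambda+1/R$. For small $\delta$
the two terms in the exponent that involve $\tau$ thus have real part at most
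$C\tau/R=C\tau^{3/5}$. Also $\Re\ell(x)\le\ell(0)+C\delta R^2$. By
\eqref{eq:upper},
\begin{equation}\label{eq:Hall}
 |H(\lambda)|\le e^{C\delta R^2}\qquad(\lambda\in\Omega)
\end{equation}
for large $\tau$.

The harmonic measure of $[\frac12,2]$ in $\Omega$, seen from $i$, is a positive
absolute constant. So if $\delta$ was chosen small enough, \eqref{eq:Hreal},
\eqref{eq:Hall} and the two constants theorem give
\begin{equation}\label{eq:Hi}
 H(i)\ll_\delta\exp(-c\tau^{4/5}).
\end{equation}

\vspace{.2cm}\noindent{\it Step 5. A lower bound for $H(i)$.}
At $\lambda=i$ the inner integral is $\int\Delta(x)^2e^{G(x)}dx$ over the
imaginary cube $x=-iy$, where
\[
 G=\ell-\tau(\sigma-s_0)-\tau(\sigma-s_0)^2 .
\]
The function $G$ is symmetric, and it is real for real $x$. By
\eqref{eq:sigma}, on a fixed polydisc,
\[
 G(x)-G(0)=\tau G_0(x)+O(R^2),\qquad G_0(x)=\kappa'\sum x_j^2+O(|x|^4),
\]
where $G_0$ is holomorphic and $\kappa'=\kappa+O(\delta)$.

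Since $R^2=o(\tau)$, the function $G$ has a unique critical point $x_*$ near
$0$, and $x_*\ll R^2/\tau$. By uniqueness, $x_*$ is real and all its coordinates
are equal. The Hessian there is $2\tau\kappa'(I+o(1))$, and
\[
 G(x_*)\ge G(0)-CR^4/\tau=G(0)-C\tau^{3/5}.
\]

Translate the cube to $x_*-iy$, one variable at a time. On the connecting faces
some $|y_j|$ equals $\delta/2$, so there $\Re G\le G(0)-c\delta^2\tau$. On the
translated cube,
\[
 \Re G\le G(x_*)-\tfrac12\tau\kappa'|y|^2,\qquad
 \Delta(x)^2dx=(-i)^{n^2}\Delta(y)^2dy .
\]
By Laplace's method the inner integral equals
\[
 (-i)^{n^2}e^{G(x_*)}(\tau\kappa')^{-n^2/2}
 \Big(\int_{\mathbb R^n}\Delta(y)^2e^{-|y|^2}dy+o(1)\Big),
\]
uniformly in the base point. Its argument is asymptotically the same for all
base points, so there is no cancellation in the integral over $\nu$. As
$G(0)=\ell(0)-\tau d-\tau d^2$, we conclude from \eqref{eq:lower} that
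\[
 |H(i)|\ge\exp(-C\tau^{3/4})
\]
for large $\tau$. This contradicts \eqref{eq:Hi}, and Theorem 1 is proved.

\pf{Proof of Theorem 2.}
We use \eqref{eq:mu}. In this proof the constants are independent of $v$. Put
$r=v^{-1/2}$. Discard the event that three points of $\X\cap[-3,3]$ lie in an
interval of length $4r$, and also the event that
\[
 \#(\X\cap[-3,3])+\Big|\sum_{|x|>3}x^{-1}\Big|+\sum_{|x|>3}x^{-2}>v^{1/4}.
\]
The first has probability $O(r^8)$, because the three-point correlation function
is $O(\Delta^2)$. The second has probability $O(v^{-4})$ by \eqref{eq:subg}. By
Lemma 1 and H\"older's inequality, together they contribute $O(v^{-7/2})$.

The points in $[-3,3]$ now fall into single points and disjoint pairs at
distance at most $2r$. Consider a solution of $F(z)=v$ with $\Re z\ll1/v$ and
$0\le\Im z\le1$. The points with $|x+\Im z|>r$ contribute $O(v^{3/4})$ to
$F(z)$. So $-\Im z$ lies within $r$ of exactly one of the groups. Let $x_0$ be
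the centre of that group, and put $u=v(z+ix_0)/2$. For a single point, and for a
pair at distance $4b/v$, the equation becomes respectively
\[
 \frac1u=1+O(v^{-1/4}),\qquad\frac{2u}{u^2+b^2}=1+O(v^{-1/4}),
\]
with holomorphic error terms.

By Rouch\'e's theorem, a single point gives one solution $u=1+o(1)$. The pairs
have density $O(r^3)$, so the first assertion follows.

For large $b$, the solutions belonging to a pair satisfy
$\Re u=1+O(1/b+v^{-1/4})$. For bounded $b$ they are $1\pm\sqrt{1-b^2}+o(1)$.
Pairs at a small distance $l$ have intensity $(1+o(1))l^2\,dl/48\pi^2$ per unit
length. So if $g$ vanishes near $1$, the left side of \eqref{eq:profile} tends
to
\[
 \frac8{3\pi}\int_0^1b^2\Big(g\big(1+\sqrt{1-b^2}\big)
 +g\big(1-\sqrt{1-b^2}\big)\Big)db,
\]
which equals the right side.

The profile $|u-1|\sqrt{u(2-u)}$ vanishes at $0,1,2$ and is positive between
these points. Compare averages of $Q_v(2u/v)$ over short intervals placed
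successively near $0$, at $1-2^{-1/2}$, just below $1$, at $1$, just above $1$,
at $1+2^{-1/2}$, and at $3$. For large $v$ these averages alternately rise and
fall. Since $Q_v$ is continuous, it has at least three local maxima.

\pf{Proof of Theorem 3.}
We first check that $\int Q=1$. The inner function $\varphi=(F-1)/(F+1)$ is
holomorphic on the imaginary axis, so it is $e^{-\alpha z}$ times a Blaschke
product, with $\alpha\ge0$. If $\alpha>0$, then $s(F(s)-1)\to0$. By (I) this has
probability zero. So for $u=1$ the inequality in the proof of Lemma 1 is almost
surely an equality. Its left side has mean $1$, because $\arg\varphi$ decreases
by $2\pi$ between consecutive poles of $F$. Its right side has mean $\int Q$,
because each term has integral $2\pi$.

Sodin [Sod, section 2], using a criterion of Aizenman and Warzel [AW], proved
under our hypotheses that the rescaled logarithmic derivative of the completed
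zeta function converges in law to $F$. By Stirling's formula, this says that
\[
 \frac2{\log T}\,\frac{\zeta'}{\zeta}\Big(\frac12+it+\frac z{\log T}\Big)
 \to F(z)-1
\]
in law, locally uniformly in $\Re z>0$. For non-negative $g\in C_c(0,\infty)$,
Hurwitz's theorem, Fatou's lemma and \eqref{eq:mu} give
\[
 \liminf_{T\to\infty}\frac{2\pi}{T\log T}\sum_{0<\gamma'\le T}
 g\big((\beta'-\tfrac12)\log T\big)\ge\int gQ .
\]
The total number of these zeros is asymptotic to $T\log T/2\pi$ [Ber], and
$\int Q=1$. So their distribution converges weakly to $Q(s)\,ds$, and Theorem 1
completes the proof.

\begin{thebibliography}{DFFHMP}

\bibitem[ACRS]{ACRS} E. Alvarez, B. Conrey, M. O. Rubinstein and N. C. Snaith,
Moments of the derivative of the characteristic polynomial of unitary matrices,
arXiv:2407.13124.

\bibitem[AKW]{AKW} T. Assiotis, J. P. Keating and J. Warren, On the joint
moments of the characteristic polynomials of random unitary matrices,
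Int. Math. Res. Not. (2022).

\bibitem[AW]{AW} M. Aizenman and S. Warzel, On the ubiquity of the Cauchy
distribution in spectral problems, Probab. Theory Related Fields 163 (2015).

\bibitem[Ber]{Ber} B. C. Berndt, The number of zeros for $\zeta^{(k)}(s)$,
J. London Math. Soc. (2) 2 (1970).

\bibitem[Buf]{Buf} A. I. Bufetov, Conditional measures of determinantal point
processes, Funct. Anal. Appl. 54 (2020).

\bibitem[CNN]{CNN} R. Chhaibi, J. Najnudel and A. Nikeghbali, The circular
unitary ensemble and the Riemann zeta function: the microscopic landscape and a
new approach to ratios, Invent. Math. 207 (2017).

\bibitem[CRS]{CRS} J. B. Conrey, M. O. Rubinstein and N. C. Snaith, Moments of
the derivative of characteristic polynomials with an application to the Riemann
zeta function, Comm. Math. Phys. 267 (2006).

\bibitem[DFFHMP]{DFFHMP} E. Due\~nez, D. W. Farmer, S. Froehlich, C. Hughes,
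F. Mezzadri and T. Phan, Roots of the derivative of the Riemann zeta function
and of characteristic polynomials, Nonlinearity 23 (2010).

\bibitem[FW]{FW} P. J. Forrester and N. S. Witte, Boundary conditions associated
with the Painlev\'e III$'$ and V evaluations of some random matrix averages,
J. Phys. A 39 (2006).

\bibitem[Gho]{Gho} S. Ghosh, Determinantal processes and completeness of random
exponentials: the critical case, Probab. Theory Related Fields 163 (2015).

\bibitem[JL]{JL} K. Johansson and G. Lambert, Multivariate normal approximation
for traces of random unitary matrices, Ann. Probab. 49 (2021).

\bibitem[Joh]{Joh} K. Johansson, On Szeg\H o's asymptotic formula for Toeplitz
determinants and generalizations, Bull. Sci. Math. 112 (1988).

\bibitem[KM]{KM} A. B. J. Kuijlaars and E. Mi\~na-D\'{\i}az, Universality for
conditional measures of the sine point process, J. Approx. Theory 243 (2019).

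\bibitem[Mez]{Mez} F. Mezzadri, Random matrix theory and the zeros of
$\zeta'(s)$, J. Phys. A 36 (2003).

\bibitem[Sjo]{Sjo} J. Sj\"ostrand, Singularit\'es analytiques microlocales,
Ast\'erisque 95 (1982).

\bibitem[Sod]{Sod} S. Sodin, On the critical points of random matrix
characteristic polynomials and of the Riemann $\xi$-function, Q. J. Math. 69
(2018); arXiv:1611.10037.

\bibitem[Sou]{Sou} K. Soundararajan, The horizontal distribution of zeros of
$\zeta'(s)$, Duke Math. J. 91 (1998).

\bibitem[SW]{SW} N. Simm and F. Wei, On moments of the derivative of CUE
characteristic polynomials and the Riemann zeta function, arXiv:2409.03687.

\end{thebibliography}

\end{document}
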